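# Rotating Weyssenhoff stars in full Einstein-Cartan theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rotating Weyssenhoff fluid carries both an orbital angular momentum $J$ and an intrinsic spin $S$. Battista, Capozziello and Giovinetti recently computed its exterior field to first order in the gravitational constant and in the velocity. They obtained a Lense-Thirring metric with parameters $M-2M_s$ and $J+2S$, where $M_s$ is a spin-orbit mass. We treat the nonlinear problem and prove that the full Einstein-Cartan equations admit asymptotically flat, rigidly rotating, spin-polarized stars. These exist near every nondegenerate static relativistic star without light rings and, at small compactness, for every value of $S/J$. We derive their exact mass and angular momentum, a Bernoulli integral and a first law. The combination $J+2S$ survives to all orders, whereas $M_s$ is cancelled by a surface layer. At fixed rest mass and angular velocity, the mass has no term bilinear in spin and rotation at any order in the compactness.

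## I. INTRODUCTION

In general relativity (GR), matter acts on spacetime only through its energy and momentum. Einstein-Cartan (EC) gravity adds intrinsic spin as a source of torsion [1]. Its standard macroscopic matter model is the Weyssenhoff fluid [2]. Since torsion does not propagate, a distant observer can detect the spin of such a fluid only through the exterior metric.

Arkuszewski, Kopczyński and Ponomariev found this metric for a static ball in the linearized theory [3], and later derived the junction conditions [4]. Subsequent work covers post-Newtonian dynamics [5], static spherical interiors [6], neutron stars with an averaged spin term [7], and test-fluid tori [8]. Macroscopic rotation of an isolated source was included by Battista, Capozziello and Giovinetti [9]. They prescribed the density, angular velocity and spin profiles, and found a Lense-Thirring field with mass $M-2M_s$ and angular momentum $J+2S$.

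That calculation does not decide whether such a body can be in equilibrium, or what happens when its gravity is strong. To our knowledge, no asymptotically flat solution of the nonlinear EC equations with a bounded rotating Weyssenhoff source was known. In this paper we construct such solutions and determine their far field exactly. One conclusion of Ref. [9] has to be revised along the way: $M_s$ vanishes, even when the spin density jumps at the surface.

Several ingredients have precedents. Heilig constructed rotating perfect-fluid stars near the Newtonian limit [10] (see also Ref. [11]). The perturbation theory of relativistic stars is due to Hartle [12], and was put on a rigorous footing in Ref. [13]. Ramond and Le Tiec obtained the alignment of spin with vorticity, and a first law, for spinning point particles [14]. A similar alignment is familiar in spin hydrodynamics [15]. The new difficulty here is that the alignment makes the stress-energy tensor depend on second derivatives of the unknown metric, and does so singularly where the vorticity vanishes.

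The paper is organized as follows. Section II recalls the field equations. In Sec. III we derive the exterior parameters, the first integrals and the first law. The existence theorem is proved in Sec. IV. Its physical consequences are given in Sec. V, and we conclude in Sec. VI.

*Notations and conventions.* We set $G=c=1$ and use the signature $(-,+,+,+)$. The derivative $\nabla$ is that of Levi-Civita, with $[\nabla_\alpha,\nabla_\beta]X^\mu=R^\mu{}_{\nu\alpha\beta}X^\nu$. Brackets on indices include a factor $1/2$. We write $\varrho^2=x^2+y^2$, $d\mathcal V=\sqrt{-g}\,d^3x$ and $f_+=\max(f,0)$.

## II. EINSTEIN-CARTAN GRAVITY WITH A WEYSSENHOFF SOURCE

We state the equations in Sec. II A and extract two identities from them in Sec. II B.

### A. The field equations

The fluid has four-velocity $u^\mu$, rest-mass density $n$, energy density $\rho$, pressure $p$, and spin density $s_{\mu\nu}$ with $s_{\mu\nu}u^\nu=0$. We normalize $s_{\mu\nu}$ as in Ref. [9] and define

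$$\Sigma_{\mu\nu}=2s_{\mu\nu},\qquad \tfrac12\Sigma_{\mu\nu}\Sigma^{\mu\nu}=\sigma^2n^2,\qquad b^\mu=\Sigma^{\mu\nu}a_\nu ,$$

where $a^\mu=u^\nu\nabla_\nu u^\mu$. Thus $|\sigma|$ is the spin per unit rest mass.

The torsion equals $8\pi s_{\mu\nu}u^\lambda$. Once it is eliminated, the complete system reads [2]

$$G^{\mu\nu}=8\pi T^{\mu\nu},\qquad \nabla_\lambda(\Sigma^{\mu\nu}u^\lambda)=2b^{[\mu}u^{\nu]},\qquad \nabla_\mu(nu^\mu)=0, \tag{1}$$

$$T^{\mu\nu}=(\rho_e+p_e)u^\mu u^\nu+p_eg^{\mu\nu}+b^{(\mu}u^{\nu)}-\nabla_\lambda\big(\Sigma^{\lambda(\mu}u^{\nu)}\big). \tag{2}$$

The quantities $\rho_e=\rho-2\pi\sigma^2n^2$ and $p_e=p-2\pi\sigma^2n^2$ include the spin-spin contact interaction. The first of Eqs. (1) is Eq. (31) of Ref. [9]. The second is the spin equation, which is the antisymmetric part of the EC equations. The trace of Eq. (2) is $T=3p_e-\rho_e$.

From Sec. III C onward, $\sigma$ is constant and the fluid is barotropic, with $\rho+p=n\mu$ and $dp=n\,d\mu$. Then

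$$\mu_e:=\mu-4\pi\sigma^2n,\qquad \rho_e+p_e=n\mu_e,\qquad dp_e=n\,d\mu_e . \tag{3}$$

### B. Two identities

Let $P^\mu=(\rho_e+p_e)u^\mu+b^\mu$ and $\Theta^{\mu\nu}=P^\mu u^\nu+p_eg^{\mu\nu}$. When the spin equation holds,

$$T^{\mu\nu}=\Theta^{\mu\nu}-\tfrac12\nabla_\lambda B^{\lambda\nu\mu},\qquad B^{\lambda\nu\mu}=\Sigma^{\mu\nu}u^\lambda+\Sigma^{\lambda\mu}u^\nu+\Sigma^{\lambda\nu}u^\mu . \tag{4}$$

The tensor $B$ is antisymmetric in its first two indices, so its double divergence is a commutator. The cyclic identity then gives

$$\nabla_\nu T^{\mu\nu}=\nabla_\nu\Theta^{\mu\nu}+\tfrac12R^\mu{}_{\nu\alpha\beta}u^\nu\Sigma^{\alpha\beta}. \tag{5}$$

For a Killing vector $\zeta$, Eq. (4) and the antisymmetry of $\nabla_\alpha\zeta_\beta$ give

$$\zeta_\mu T^{\mu\nu}=\big(P\cdot\zeta+\tfrac12\Sigma^{\alpha\beta}\nabla_\alpha\zeta_\beta\big)u^\nu+p_e\zeta^\nu-\tfrac12\nabla_\lambda\big(B^{\lambda\nu\mu}\zeta_\mu\big). \tag{6}$$

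These are the fluid versions of the Mathisson-Papapetrou equation and of its conserved quantity.

## III. THE EXTERIOR GEOMETRY OF A ROTATING WEYSSENHOFF FLUID

We first determine the far field of any stationary axisymmetric source (Sec. III A) and compare it with the linearized result (Sec. III B). We then specialize to rigid rotation (Secs. III C and III D). Nothing in this section restricts the strength of the field.

### A. Exact mass and angular momentum

Consider a solution on $\mathbb R\times\mathbb R^3$ that is invariant under $\xi=\partial_t$ and $\chi=x\partial_y-y\partial_x$, with a spatially bounded fluid. We assume $g_{\mu\nu}-\eta_{\mu\nu}=O(r^{-1})$, with each of the first two derivatives decaying faster by one power of $r$.

The fluid variables are piecewise $C^1$ and may jump at the surface. The metric is Lipschitz and piecewise $C^2$. Equations (1) hold as distributions, which is what the junction conditions of Ref. [4] express.

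A stationary vacuum metric with this decay has, in suitable coordinates, the form [16]

$$g_{00}=-1+\frac{2M}{r}+O(r^{-2}),\quad g_{0i}=\frac{2(\vec x\times\vec{\mathcal J})_i}{r^3}+O(r^{-3}),\quad g_{ij}=\Big(1+\frac{2M}{r}\Big)\delta_{ij}+O(r^{-2}). \tag{7}$$

Here $\vec{\mathcal J}=\mathcal J\hat z$. The constants are the Komar integrals

$$\mathcal J=\int T^{0\mu}\chi_\mu\,d\mathcal V,\qquad M=\int\big(T-2T^{0\mu}\xi_\mu\big)\,d\mathcal V .$$

We insert Eq. (6). Its last term contributes the spatial divergence of $\sqrt{-g}\,B^{i0\mu}\zeta_\mu$. This field has compact support, so its distributional divergence integrates to zero, whether or not it jumps. Hence

$$\mathcal J=J+2S,\qquad J:=\int P\cdot\chi\;u^0d\mathcal V,\qquad S:=\tfrac12\int s^{\alpha\beta}\nabla_\alpha\chi_\beta\;u^0d\mathcal V, \tag{8}$$

$$M=\int\Big[p_e-\rho_e-\big(2P\cdot\xi+\Sigma^{\alpha\beta}\nabla_\alpha\xi_\beta\big)u^0\Big]d\mathcal V . \tag{9}$$

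These formulas are exact for any rotation law, equation of state and spin profile. For weak fields and slow motion, $J$ and $S$ reduce to $\int(\rho+p)(\vec x\times\vec v)^z\,d^3x$ and $\int s^z\,d^3x$, which are the quantities of Ref. [9].

### B. The linearized limit and the surface layer

The terms of Eq. (9) that are linear in the spin contain $\nabla_\alpha\xi_\beta$ or $b\cdot\xi$. The first is of order $G$. The second is the product of spin, velocity and acceleration, and the acceleration is of order $G$ or $v^2$. At the order retained in Ref. [9], the mass therefore does not depend on the spin.

The origin of the discrepancy is simple. The linearized tensor of Ref. [9] gives

$$T_{00}+T_{ii}=\rho+3p-4\vec\nabla\cdot\vec q,\qquad \vec q=\vec v\times\vec s,$$

and $M_s$ is defined there as the integral of $\vec\nabla\cdot\vec q$ over the body. If $\vec q$ jumps at the surface, its divergence also contains a layer whose density is minus the outward normal component of $\vec q$. This layer cancels the bulk integral. It cannot be discarded: in a uniformly polarized body $\vec\nabla\times\vec s$ vanishes in the interior, and the whole term $2S$ comes from the corresponding layer in $T_{0i}$.

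The term $\vec\nabla\cdot\vec q$ does contribute to higher mass moments. For $\vec s=s^z\hat z$ and angular velocity $\Omega$,

$$-4\int r^lP_l(\cos\theta)\,\vec\nabla\cdot\vec q\;d^3x=4\int s^z\Omega\,\varrho\,\partial_\varrho\big(r^lP_l\big)\,d^3x . \tag{10}$$

This vanishes for $l=0,1$ and equals $-4\int s^z\Omega\varrho^2d^3x$ for $l=2$.

### C. Rigid rotation and first integrals

Let $\Omega$ be constant, and set

$$k=\xi+\Omega\chi,\qquad V=\sqrt{-k\cdot k},\qquad u=k/V .$$

Killing's equation gives $\nabla\cdot u=0$, $a_\mu=\nabla_\mu\ln V$, and

$$\nabla_\mu k_\nu=V(\omega_{\mu\nu}+a_\mu u_\nu-u_\mu a_\nu). \tag{11}$$

Here $\omega_{\mu\nu}$ is the vorticity, which is orthogonal to $u$. We put $w^2=\frac12\omega_{\mu\nu}\omega^{\mu\nu}$ and assume $w>0$ in the fluid.

All fields are invariant under $k$, so the continuity equation holds automatically. From $\mathcal L_k\Sigma=0$ and Eq. (11),

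$$u^\lambda\nabla_\lambda\Sigma^{\mu\nu}=\Sigma^{\lambda\nu}\omega_\lambda{}^\mu+\Sigma^{\mu\lambda}\omega_\lambda{}^\nu+2b^{[\mu}u^{\nu]} .$$

The spin equation thus says that $\Sigma$ and $\omega$ commute. Two rotation generators in three dimensions commute only if they are proportional. The spin equation is therefore equivalent to

$$\Sigma_{\mu\nu}=\sigma n\,\omega_{\mu\nu}/w . \tag{12}$$

The sign of $\sigma$ now distinguishes aligned from antialigned spins. In particular, the direction of polarization cannot be prescribed.

Next we evaluate Eq. (5). The identity $\nabla_\mu\nabla_\alpha k_\beta=-R_{\mu\nu\alpha\beta}k^\nu$, with Eqs. (11) and (12), gives

$$\tfrac12R_{\mu\nu\alpha\beta}u^\nu\Sigma^{\alpha\beta}=-\frac{\sigma n}{V}\nabla_\mu(Vw)+\omega_{\mu\nu}b^\nu .$$

Since $\mathcal L_kb=0$ and $b\cdot a=0$, we also have

$$\nabla^\nu\Theta_{\mu\nu}=n\mu_e\nabla_\mu\ln V+n\nabla_\mu\mu_e-\omega_{\mu\nu}b^\nu .$$

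The terms in $b$ cancel in the sum, which is

$$\nabla^\nu T_{\mu\nu}=\frac nV\,\nabla_\mu\big[V(\mu_e-\sigma w)\big]. \tag{13}$$

The Einstein equation has not been used. For a $C^2$ metric and $C^1$ fluid variables, Eq. (13) holds in the sense of distributions. The Euler equation of a connected body is thus equivalent to the Bernoulli integral

$$\mu-4\pi\sigma^2n=\frac{\mu_\infty}{V}+\sigma w,\qquad \mu_\infty=\text{const}. \tag{14}$$

Finally, Eqs. (8), (9) and (12) combine into the Smarr formula

$$M=2\Omega\mathcal J+\int\big(\rho_e+3p_e-2\sigma nw\big)\,d\mathcal V . \tag{15}$$

### D. The first law

Consider a family of such stars with a common equation of state and with $d\mu_e/dn>0$. We assume that the metric is $C^2$, that $n$ vanishes continuously at the surface, and that the family is continuously differentiable in the norm $\mathcal X_1$ of Sec. IV C. The argument extends the variational method of Ref. [17].

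Regard $p_e$ as a function of $\mu_e$ and $\sigma$, equal to zero where there is no matter. Then $\partial p_e/\partial\mu_e=n$ and $\partial p_e/\partial\sigma=4\pi\sigma n^2$. Define

$$I[g;\Omega,\mu_\infty,\sigma]=\int p_e\Big(\frac{\mu_\infty}{V}+\sigma w,\ \sigma\Big)\,d\mathcal V ,$$

where the integral runs over a fixed neighborhood of the body.

Let $\gamma_{\mu\nu}$ be a stationary axisymmetric variation of $g_{\mu\nu}$, and write $\gamma_{uu}=\gamma_{\mu\nu}u^\mu u^\nu$ and $\Pi^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$. Then

$$\delta V=-\tfrac12V\gamma_{uu},\qquad \delta\Pi^{\mu\nu}=-\gamma^{\mu\nu}+u^\mu u^\nu\gamma_{uu},\qquad \delta(\nabla_\alpha k_\beta)=\nabla_{[\alpha}\big(\gamma_{\beta]\lambda}k^\lambda\big).$$

Varying $(Vw)^2=\frac12\Pi^{\alpha\mu}\Pi^{\beta\nu}\nabla_\alpha k_\beta\nabla_\mu k_\nu$ and using Eq. (11), we find that the terms in $\Sigma\,\omega\,\gamma$ cancel. What remains is

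$$\frac{\sigma n}{V}\,\delta(Vw)=\tfrac12\Sigma^{\alpha\beta}u^\lambda\nabla_\alpha\gamma_{\beta\lambda}+\tfrac12b^\beta u^\lambda\gamma_{\beta\lambda}.$$

An integration by parts now gives $\delta I=\frac12\int T^{\mu\nu}\gamma_{\mu\nu}\,d\mathcal V$, with $T^{\mu\nu}$ as in Eq. (2).

A change of $\Omega$ is equivalent to the coordinate change $\varphi\to\varphi+t\,\delta\Omega$, for which $\gamma_{\mu\nu}=2\delta\Omega\,\chi_{(\mu}\partial_{\nu)}t$. The partial derivatives of $I$ are therefore

$$\frac{\partial I}{\partial\Omega}=\mathcal J,\qquad \frac{\partial I}{\partial\mu_\infty}=N:=\int\frac nV\,d\mathcal V,\qquad \frac{\partial I}{\partial\sigma}=\Psi:=\int\big(nw+4\pi\sigma n^2\big)\,d\mathcal V , \tag{16}$$

where $N$ is the total rest mass.

Write $\sqrt{-g}R=\mathscr L+\partial_iW^i$, with $\mathscr L$ quadratic in the Christoffel symbols. At infinity, $W^i$ reduces to $\partial_jg_{ij}-\partial_ig_{jj}+\partial_ig_{00}$. The Arnowitt-Deser-Misner and Komar masses agree [18], so the flux of $W^i$ is $16\pi M-8\pi M$. Using $R=-8\pi T$ and then Eqs. (14) and (15), we obtain

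$$\mathcal F:=-\frac1{16\pi}\int\mathscr L\,d^3x-I=\frac M2-\frac12\int(\rho_e-p_e)\,d\mathcal V=M-\Omega\mathcal J-\mu_\infty N .$$

By the Einstein equation, $\mathcal F$ is stationary under variations of the metric. Hence $d\mathcal F=-\mathcal J\,d\Omega-N\,d\mu_\infty-\Psi\,d\sigma$, that is,

$$dM=\Omega\,d\mathcal J+\mu_\infty\,dN-\Psi\,d\sigma . \tag{17}$$

## IV. EXISTENCE OF EXACT ROTATING STARS

The theorem is stated in Sec. IV A. We reduce it to an elliptic problem in Sec. IV B and prove a perturbation lemma in Sec. IV C. The lemma is applied in Secs. IV D and IV E.

### A. Statement of the result

We take an equation of state of the form

$$n=(\mu-1)_+^{\nu}\,f(\mu-1),\qquad \nu>1, \tag{18}$$

with $f$ smooth and positive, and $n$ increasing for $\mu>1$. This class includes the polytropes of index $\nu$ and the ideal degenerate Fermi gas, for which $\nu=3/2$. We fix $0<\alpha<\beta:=\min(1,\nu-1)$.

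By a *Weyssenhoff star* we mean a stationary, axisymmetric, asymptotically flat solution of Eqs. (1) on $\mathbb R^4$ with the following properties. The metric is $C^{2,\alpha}$, the fluid rotates rigidly, and $\sigma$ is constant. The fields $n$ and $\Sigma_{\mu\nu}$ are $C^1$ and have compact spatial support, so there is no surface layer.

By a *rotating Newtonian polytrope* we mean a nonzero, axisymmetric, equatorially symmetric solution of

$$\Delta U_0=-4\pi\rho_0,\qquad \rho_0=(Z_0)_+^\nu\,1_B,\qquad Z_0=U_0+\tfrac12\Omega_0^2\varrho^2-E_0 .$$

Here $U_0\to0$ at infinity, $E_0$ is a constant, and $B$ is a centered ball with $Z_0<0$ on $\partial B$. The polytrope is *nondegenerate* if

$$\Delta\phi+4\pi\nu\,(Z_0)_+^{\nu-1}1_B\,\phi=0 \tag{19}$$

has no nonzero decaying solution with the same symmetries.

**Theorem.**

*(A) Take a static spherical star of GR with equation of state (18), radius $R$, mass $M_0$, mass function $m(r)$ and central enthalpy $\mu_c$. Assume that*

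1. *$3m+4\pi r^3p<r$ for $0<r\le R$, that is, the star has no light ring;*
2. *$d(M_0/R)/d\mu_c\ne0$ along the static sequence.*

*Put $\mu_0=(1-2M_0/R)^{1/2}$. There is a $\delta>0$ such that a Weyssenhoff star exists whenever*

$$0<\Omega<\delta,\qquad |\sigma|<\delta\,\Omega,\qquad |\mu_\infty-\mu_0|<\delta .$$

*These stars obey Eq. (17). They tend to the static star as $(\Omega,\sigma/\Omega,\mu_\infty)\to(0,0,\mu_0)$.*

*(B) Take a nondegenerate rotating Newtonian polytrope with $\Omega_0>0$, and put $L=f(0)^{-1/2}\varepsilon^{1-\nu}$. There is a $\delta>0$ such that a Weyssenhoff star with $\Omega=\varepsilon\Omega_0/L$ exists whenever*

$$0<\varepsilon<\delta,\qquad |\sigma|<\delta L .$$

*It has size of order $L$ and compactness of order $\varepsilon^2$. Every real value of $\sigma$ occurs, and so does every real value of $S/J$. For $1<\nu<5$, nondegenerate polytropes exist for all sufficiently small $\Omega_0$.*

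### B. The reduced equations

We work with metrics invariant under $\xi$, $\chi$, $z\to-z$ and $(t,y)\to(-t,-y)$. All the equations below preserve these symmetries.

Suppose that $k$ is timelike and $w>0$ on a closed ball $B$. We then *define* the fluid in $B$ from the metric. We set $u=k/V$, obtain $n$ from Eq. (14), with $n=0$ where its right-hand side is at most $1$, and obtain $\Sigma$ from Eq. (12). For small $\sigma$, the density is a $C^{1,\beta}$ function of that right-hand side and of $\sigma$. If the right-hand side is less than $1$ on $\partial B$, we extend the fluid by zero.

By Sec. III C, the spin and continuity equations then hold, and $\nabla^\nu T_{\mu\nu}=0$ *for every such metric*. Only the Einstein equation remains.

Let $C_\nu=-g_{\nu\lambda}\Box x^\lambda$, where $\Box$ is the scalar wave operator of $g$. We solve the harmonically reduced equation

$$R_{\mu\nu}-\partial_{(\mu}C_{\nu)}\equiv-\tfrac12\partial_i\big(g^{ij}\partial_jg_{\mu\nu}\big)+Q_{\mu\nu}=8\pi\big(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\big), \tag{20}$$

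where $Q_{\mu\nu}$ is quadratic in $\partial g$ with coefficients smooth in $g$.

To recover the Einstein equation, treat $C_\lambda$ and $x^\lambda$ as scalars, in the spirit of Ref. [19]. Equation (20) gives

$$2(G_{\mu\nu}-8\pi T_{\mu\nu})=2\nabla_{(\mu}C_\lambda\nabla_{\nu)}x^\lambda-g_{\mu\nu}\nabla^\kappa C_\lambda\nabla_\kappa x^\lambda .$$

The left-hand side is divergence-free. The divergence of the right-hand side is $\Box C_\lambda\,\nabla_\nu x^\lambda+\Box x^\lambda\,\nabla_\nu C_\lambda$. Hence, in the weak sense,

$$\Box C_\nu=g^{\lambda\kappa}C_\kappa\,\partial_\nu C_\lambda . \tag{21}$$

In our applications $g^{ij}$ is uniformly positive, $C=O(r^{-7/4})$ and $\partial C=O(r^{-11/4})$. We multiply Eq. (21) by $C_\nu$, sum over $\nu$, integrate, and apply Hardy's inequality. The result is

$$\|\partial C\|_{L^2}^2\le \text{const}\cdot\sup\big(r|C|\big)\,\|\partial C\|_{L^2}^2 .$$

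Thus $C=0$ as soon as $\sup(r|C|)$ is small. This will hold because we perturb a metric written in harmonic coordinates.

### C. A perturbation lemma

Let $C^{m,\alpha}_d$ be the weighted Hölder space of fields on $\mathbb R^3$ that decay as $r^{-d}$, each derivative decaying faster by one power of $r$. Within our symmetry class, set

$$\mathcal X_m=C^{m,\alpha}_{3/4}\quad(m=1,2),\qquad \mathcal Y_2=C^{0,\alpha}_{11/4},\qquad \mathcal Y_1=\big\{h+\partial_ih^i:\ h\in C^0_{11/4},\ h^i\in C^{0,\alpha}_{7/4}\big\}.$$

If $a^{ij}$ is uniformly positive and $a^{ij}-\delta^{ij}\in\mathcal X_2$, then $\partial_i(a^{ij}\partial_j)$ is an isomorphism from $\mathcal X_m$ to $\mathcal Y_m$. For the flat Laplacian, this follows from the Poisson integral and the interior Schauder estimates [20].

For general $a^{ij}$, the Lax-Milgram theorem gives a solution in $L^6$ with gradient in $L^2$. Schauder estimates on balls of radius comparable to $r$ place it in $C^{m,\alpha}_{1/2}$. Moving the term in $a^{ij}-\delta^{ij}$ to the right-hand side then places it in $\mathcal X_m$. Uniqueness follows from the maximum principle.

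After a rescaling, Eq. (20) will take the form

$$\mathcal E(H,\lambda):=\mathcal E_g(H,\lambda)-F-\vartheta\,\partial_iF^i=0, \tag{22}$$

where $H$ parametrizes the metric and $\lambda$ is a list of parameters. Near a base point $(H_0,\lambda_0)$, the following hold:

- (a) The gravitational part $\mathcal E_g$ is smooth in $(H,\lambda)$ as a map from $\mathcal X_m$ to $\mathcal Y_m$, for $m=1,2$.
- (b) The matter terms $F$ and $F^i$ are $C^{1,\beta}$ functions of $(\lambda,x,H,\partial H)$. They vanish for $x$ outside a compact subset of the interior of $B$.
- (c) The parameter $\vartheta$ is a component of $\lambda$ that vanishes at $\lambda_0$. At $\lambda_0$, the function $F$ does not depend on $\partial H$.

The term $\partial_iF^i$ contains second derivatives of $H$, and for $\nu<2$ it is not a differentiable map on $\mathcal X_2$. We therefore use two norms.

**Lemma.** *Suppose that $H_0\in\mathcal X_2$ solves Eq. (22) at $\lambda_0$, and that $D_H\mathcal E(H_0,\lambda_0):\mathcal X_m\to\mathcal Y_m$ is invertible for $m=1,2$. Then, for $\lambda$ near $\lambda_0$, there is a locally unique solution $H(\lambda)\in\mathcal X_2$. It tends to $H_0$ in $\mathcal X_2$ as $\lambda\to\lambda_0$, and it is $C^1$ as a map into $\mathcal X_1$.*

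*Proof.* We use the following interpolation fact: on $B$, uniform convergence together with a bound in $C^{0,\beta}$ implies convergence in $C^{0,\alpha}$.

By (c) and interpolation, $\mathcal E(\cdot,\lambda_0)$ is $C^1$ from $\mathcal X_m$ to $\mathcal Y_m$. It therefore has a Lipschitz local inverse $\mathcal G$ for both values of $m$, and the two inverses agree near $0\in\mathcal Y_2$. Equation (22) becomes

$$H=\mathcal G\big(\mathcal R(H,\lambda)\big),\qquad \mathcal R=\mathcal E(\cdot,\lambda_0)-\mathcal E(\cdot,\lambda).$$

Let $\mathfrak B$ be a small closed ball about $H_0$ in $\mathcal X_2$. For $H\in\mathfrak B$, the arguments $(x,H,\partial H)$ are bounded in $C^{1,\alpha}(B)$. After composition, $F$ and $F^i$ are therefore bounded in $C^{1,\alpha}(B)$, and their first partial derivatives are bounded in $C^{0,\beta}(B)$. As $\lambda\to\lambda_0$ we have $\vartheta\to0$, so interpolation gives, for $H,H'\in\mathfrak B$,

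$$\sup_{\mathfrak B}\|\mathcal R\|_{\mathcal Y_2}\to0,\qquad \|\mathcal R(H,\lambda)-\mathcal R(H',\lambda)\|_{\mathcal Y_1}\le o(1)\,\|H-H'\|_{\mathcal X_1}.$$

Hence $\mathcal G\circ\mathcal R$ maps $\mathfrak B$ into itself and contracts the $\mathcal X_1$ distance. By the Arzelà-Ascoli theorem, $\mathfrak B$ is complete for this distance. There is thus a unique fixed point, and the first estimate shows that it tends to $H_0$ in $\mathcal X_2$.

Subtracting the equations at $\lambda$ and $\lambda'$ gives $\mathcal A(H-H')+\mathcal A'(\lambda-\lambda')=0$. Here $\mathcal A:\mathcal X_1\to\mathcal Y_1$ and $\mathcal A'$ are the partial derivatives of $\mathcal E$, averaged along the segment. By interpolation, they depend continuously on the endpoints, with $\mathfrak B$ given the $\mathcal X_1$ distance. Moreover $\mathcal A$ is close to an invertible operator. This proves the $C^1$ dependence. ∎

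In both applications, $D_H\mathcal E(H_0,\lambda_0)$ is a constant multiple of $\partial_i(a^{ij}\partial_j)$ plus lower-order terms with decaying coefficients. These terms are compact from $\mathcal X_m$ to $\mathcal Y_m$, and they map $\mathcal X_1$ into $\mathcal Y_2$. By the Fredholm alternative, *it suffices to show that the kernel in $\mathcal X_2$ is trivial*.

Outside the fluid, a solution of Eq. (20) in $\mathcal X_2$ satisfies $\Delta g_{\mu\nu}=O(r^{-7/2})$. It therefore has the $r^{-1}$ decay assumed in Sec. III A.

### D. Relativistic stars: proof of part (A)

Write the static metric in terms of the areal radius as

$$ds^2=-V^2dt^2+\Lambda\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \Lambda=(1-2m/r)^{-1}.$$

Put $A=2V'/V=2\Lambda(m+4\pi r^3p)/r^2$, which is positive for $r>0$.

The harmonic radius solves $(V\Lambda^{-1/2}r^2r_h')'=2V\Lambda^{1/2}r_h$. Its regular solution is increasing, and it can be normalized to $r-M_0+O(r^{-2})$ at infinity. In the corresponding Cartesian coordinates, the static metric has $C_\nu=0$ and differs from $\eta_{\mu\nu}$ by an element of $\mathcal X_2$.

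#### 1. The base point

We choose

$$H=\big(g_{00}+1,\ g_{ij}-\delta_{ij},\ g_{0i}/\Omega\big),\qquad \lambda=(\Omega,\tau,\mu_\infty),\qquad \sigma=\Omega\tau,$$

with $\lambda_0=(0,0,\mu_0)$ and $\vartheta=\tau$. We divide the $0i$ components of Eq. (20) by $\Omega$. This is harmless, because $Q_{0i}$, $g_{0i}$, $u_i$ and $\sigma$ all vanish at $\Omega=0$. For the same reason, $\tilde\omega=\omega/\Omega$ is a smooth function of $(\Omega,x,H,\partial H)$. We have

$$\Sigma=\Omega\tau\,n\,\tilde\omega/|\tilde\omega|,\qquad \sigma w=\Omega^2\tau\,|\tilde\omega| .$$

Conditions (a)–(c) thus hold, provided that $\tilde\omega\neq0$ on $B$ at the base point.

At $\lambda_0$, the $00$ and $ij$ equations are those of a static perfect fluid and do not involve $g_{0i}/\Omega$. They are solved by the given star.

The symmetries force $C_0=0$, so the $0i$ equations are not affected by the reduction. Put $X=r^2\sin^2\theta$ and $g_{t\varphi}=-\Omega(1-\varpi)X$. The $0i$ equations become the frame-dragging equation [12]

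$$D^i\big(V^{-1}XD_i\varpi\big)=16\pi V^{-1}X(\rho+p)\,\varpi,\qquad \varpi\to1\ \text{ at infinity}, \tag{23}$$

where $D$ is the spatial covariant derivative. Its regular radial solution is positive and nondecreasing, with $1-\varpi\propto r^{-3}$ outside the star. This completes the definition of $H_0$.

The vorticity at the base point is $\tilde\omega=\frac12V\,d(\varpi X/V^2)\wedge d\varphi$. In an orthonormal frame, the dual vector is

$$\frac{\varpi}{V}\big(\cos\theta\,e_r-\kappa\sin\theta\,e_\theta\big),\qquad \kappa=\Lambda^{-1/2}\Big(1+\frac{r\varpi'}{2\varpi}-\frac{rV'}{V}\Big). \tag{24}$$

Hypothesis 1 is equivalent to $rV'/V<1$, so $\kappa>0$ for $r\le R$. Hence $\tilde\omega\ne0$ on a ball $B$ slightly larger than the star. On $\partial B$ we have $\mu_0/V<1$, as required.

#### 2. The kernel

The linearized system is triangular. We first consider a kernel element $\gamma_{\mu\nu}$ of the static $00$ and $ij$ equations.

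Linearizing Eq. (21) gives $\Box\,\delta C_\nu=0$, so $\delta C_\nu=0$. Thus $\gamma$ solves the linearized Einstein equation, with $\delta\mu=-\mu\,\delta V/V$ by Eq. (14). We decompose $\gamma$ into tensor harmonics and treat each one separately. The reflection symmetries leave only polar harmonics with even $l$.

*The case $l=0$.* We subtract a term $\mathcal L_Yg$, with $Y$ radial, so that $r$ remains the areal radius. What is left is a bounded solution of the linearized Tolman-Oppenheimer-Volkoff equations for $(\mu,m)$, where $\mu=\mu_0/V$ is continued outside the star. It is therefore a multiple of the derivative of the static sequence with respect to $\mu_c$.

Along that sequence, $\mu$ tends at infinity to $(1-2M_0/R)^{1/2}$. In our perturbation, however, $\delta\mu\to0$. By hypothesis 2 the multiple is zero, and $\gamma=\mathcal L_Yg$.

*The case $l\ge2$.* We subtract the term $\mathcal L_Yg$ that leads to the Regge-Wheeler gauge [21]. The vector $Y$ is built from $r\gamma$ and $r^2\partial_r\gamma$. The remaining perturbation is

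$$2P_l(\cos\theta)\big[-V^2h\,dt^2+\Lambda\tilde h\,dr^2+r^2K(d\theta^2+\sin^2\theta\,d\varphi^2)\big].$$

The functions $h$ and $K$ are bounded, are $C^1$ for $r>0$, and tend to zero at infinity.

The trace-free angular equation gives $\tilde h=-h$. Put $v=h+K$ and use $\delta p=-(\rho+p)hP_l$. The $r\theta$ and $rr$ equations then read (see Ref. [12] for $l=2$)

$$v'=-Ah,\qquad Ah'=\Big[\Lambda\Big(8\pi(\rho+p)-\frac{4m}{r^3}\Big)-A^2\Big]h-\frac{(l-1)(l+2)\Lambda}{r^2}\,v . \tag{25}$$

Eliminating $h$, we obtain

$$v''=c(r)\,v'+\frac{(l-1)(l+2)\Lambda}{r^2}\,v,$$

where $c$ is continuous for $r>0$ and is $O(1/r)$ at the center.

Since $v'=-Ah=O(r)$, the function $v$ has a limit at $r=0$. A nonzero limit would make $v''$ of order $r^{-2}$, contradicting $v'=O(r)$. So $v$ vanishes at both ends. It can have neither a positive maximum nor a negative minimum, and hence $v=0$. (The same use of the maximum principle appears in Ref. [13].) It follows that $h=K=0$, and again $\gamma=\mathcal L_Yg$.

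*The residual gauge.* In both cases, $Y=O(r)$ at the center and $Y=O(r^{1/4})$ at infinity. The condition $\delta C_\nu=0$ says that $\Box Y^i=0$ for each Cartesian component. These components are odd under $\vec x\to-\vec x$, so they contain only scalar harmonics of degree at least one. The regular radial solutions of such degrees are increasing and grow at least linearly. Therefore $Y=0$ and $\gamma=0$.

*The $0i$ components.* The remaining part $\delta\varpi$ of the kernel element solves Eq. (23) and decays at infinity. Multiplying by $\delta\varpi$ and integrating gives

$$\int V^{-1}X\big(|D\delta\varpi|^2+16\pi(\rho+p)\,\delta\varpi^2\big)=0,$$

because the boundary term is $O(r^{-1/2})$. Hence $\delta\varpi=0$.

The kernel is trivial. The Lemma and Sec. IV B now give part (A). ∎

### E. Stars with arbitrary spin: proof of part (B)

Equations (1) are covariant under a change of the unit of length. We take $L$ as the unit, and write $\hat\sigma=\sigma/L$ and $\mu=1+\varepsilon^2\hat\mu$. Equation (18) becomes

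$$n=\varepsilon^2\hat n,\qquad \hat n=\hat\mu_+^\nu\,f(\varepsilon^2\hat\mu)/f(0).$$

We choose

$$g_{\mu\nu}=\eta_{\mu\nu}+2\varepsilon^2H_{\mu\nu},\qquad \Omega=\varepsilon\Omega_0,\qquad \mu_\infty=1-\hat\sigma\Omega-\varepsilon^2E_0,$$

with $\lambda=(\varepsilon,\hat\sigma)$, $\lambda_0=(0,0)$ and $\vartheta=\hat\sigma$. We divide Eq. (20) by $\varepsilon^2$.

On $B$ we have $V^2=1-2\varepsilon^2(H_{00}+\frac12\Omega_0^2\varrho^2)+O(\varepsilon^3)$. The form $\tilde\omega=\omega/\varepsilon$ is smooth in $(\varepsilon,x,H,\partial H)$ and equals $\Omega_0\,dx\wedge dy$ at $\varepsilon=0$. Equation (14) becomes

$$\hat\mu-4\pi\hat\sigma^2\hat n=(1-\varepsilon\hat\sigma\Omega_0)\,\frac{V^{-1}-1}{\varepsilon^2}-\frac{E_0}{V}+\hat\sigma\,\frac{|\tilde\omega|-\Omega_0}{\varepsilon}. \tag{26}$$

The right-hand side is smooth through $\varepsilon=0$. Since $\Sigma=\varepsilon^2\hat\sigma\hat n\,\tilde\omega/|\tilde\omega|$ and $p_e=O(\varepsilon^4)$, conditions (a)–(c) hold.

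At $\lambda_0$ the equation is

$$\Delta H_{\mu\nu}=-4\pi\big(H_{00}+\tfrac12\Omega_0^2\varrho^2-E_0\big)_+^\nu\,1_B\,\delta_{\mu\nu},$$

which is solved by $H_{\mu\nu}=U_0\delta_{\mu\nu}$. The $00$ component of a kernel element solves Eq. (19) and so vanishes. The other components are then harmonic and decaying, and they vanish too. The Lemma and Sec. IV B give the solutions.

Since $L\to\infty$ as $\varepsilon\to0$, every $\sigma$ is allowed for small $\varepsilon$. As $\lambda\to\lambda_0$, Eq. (8) gives

$$J=\varepsilon^3L^2\Big(\Omega_0\!\int\!\rho_0\varrho^2d^3x+o(1)\Big),\qquad 2S=\hat\sigma\varepsilon^2L^2\Big(\int\!\rho_0\,d^3x+o(1)\Big).$$

Thus $S/J$ is continuous in $\hat\sigma$ and asymptotic to a positive multiple of $\hat\sigma/\varepsilon$. It therefore takes every real value.

It remains to check nondegeneracy for slow rotation; the argument is classical (cf. Refs. [10, 22]). For $\Omega_0=0$ and $1<\nu<5$, the function $Z_0(r)$ is the Lane-Emden solution, continued harmonically outside. It satisfies $Z_0'<0$ and tends to $-E_0<0$.

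- For $l=0$, the regular solution of Eq. (19) is $rZ_0'+2Z_0/(\nu-1)$, which does not decay.
- Odd values of $l$ are excluded by symmetry.
- For $l\ge2$, let $\Upsilon$ be the radial function divided by $Z_0'$. It obeys $(r^2Z_0'^2\Upsilon')'=(l-1)(l+2)Z_0'^2\Upsilon$ and vanishes at $0$ and at infinity, so it is zero.

The Lane-Emden star is thus nondegenerate. The ordinary implicit function theorem continues it to small $\Omega_0$, and nondegeneracy is an open condition. ∎

## V. PHENOMENOLOGY

We now compute how the exterior parameters of a relativistic star respond to its polarization (Sec. V A), and what this implies for measurements (Sec. V B).

### A. Response of the mass and angular momentum

Consider the family of part (A). By local uniqueness, its members with $\Omega=\tau=0$ form the static sequence. Assume that $N$ is not stationary along this sequence. We may then use $N$ in place of $\mu_\infty$ as a parameter, and we fix it at its static value.

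Equation (16) gives

$$\Psi=\Omega\,\psi(\Omega,\tau),\qquad \psi=\int\big(n|\tilde\omega|+4\pi\tau n^2\big)\,d\mathcal V .$$

By the Lemma, $\psi$ is $C^1$ up to $\Omega=\tau=0$, and $\mathcal J$ is $C^1$ as well. At fixed $N$, the first law reads $d(M-\Omega\mathcal J)=-\mathcal J\,d\Omega-\Psi\,d\sigma$. Equality of the mixed derivatives yields

$$\frac{\partial\mathcal J}{\partial\sigma}=\frac{\partial\Psi}{\partial\Omega}\Big|_\sigma=\psi+\Omega\,\partial_\Omega\psi-\tau\,\partial_\tau\psi,\qquad \frac{\partial M}{\partial\sigma}=\Omega\frac{\partial\mathcal J}{\partial\sigma}-\Psi=\Omega\big(\Omega\,\partial_\Omega\psi-\tau\,\partial_\tau\psi\big).$$

We integrate in $\sigma$ and evaluate $\psi(0,0)$ with Eq. (24). The result is

$$M(\Omega,\sigma)-M(\Omega,0)=O\big(|\sigma|\Omega^2+\sigma^2\big), \tag{27}$$

$$\mathcal J(\Omega,\sigma)-\mathcal J(\Omega,0)=\sigma\Big[\int\varpi\sqrt{\cos^2\theta+\kappa^2\sin^2\theta}\;dN+O\big(\Omega+|\sigma|/\Omega\big)\Big], \tag{28}$$

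where $dN=n\Lambda^{1/2}r^2\sin\theta\,dr\,d\theta\,d\varphi$.

Equation (27) excludes a spin-orbit mass proportional to $\sigma\Omega$, to all orders in $M/R$ and with the readjustment of the star included.

Equation (28) gives the change in the Lense-Thirring field in terms of the static star and Hartle's function $\varpi$ alone. In the Newtonian limit, $\varpi=\kappa=1$, and it reduces to $\sigma N=2S$. In the same limit, the polarization (24) points along $\hat z$, as assumed in Ref. [9]. Wherever $\kappa\neq1$, it is tilted away from that direction, except on the axis and on the equator.

### B. Gyroscope precession and the Sagnac effect

Far from the star, both effects are determined by Eq. (7). The formulas of Ref. [9] therefore apply to strongly gravitating sources after two changes: $M-2M_s$ is replaced by Eq. (9), and $J+2S$ is computed from Eq. (8). In particular, the leading geodetic precession has no $M_s$ correction.

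Part (B) also contains stars with $S/J=-1/2$. These rotate, but they have $\mathcal J=0$ and produce no Lense-Thirring precession at order $r^{-3}$.

A tendency of the spins to align with the rotation follows from Eq. (17). At fixed $N$ and $\mathcal J$, we have $\partial M/\partial\sigma=-\Psi$, which is negative in the family of part (A) near its base point. This is the self-gravitating form of the Barnett effect.

## VI. DISCUSSION AND CONCLUSIONS

We have proved that the nonlinear EC equations possess isolated, rotating, spin-polarized fluid stars, including strongly relativistic ones and ones dominated by their spin. Their exterior parameters are given exactly by Eqs. (8) and (9).

The gravitomagnetic result $J+2S$ of Ref. [9] extends to all orders. The spin-orbit mass is absent, both in the linearized theory and, in the sense of Eq. (27), in the full theory. The linearized spin-orbit density first contributes to the quadrupole moment (10).

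The existence theorem is perturbative in the parameters, and it does not give numerical values for the thresholds $\delta$. It does not address stability or differential rotation, although Eqs. (8) and (9) hold for any rotation law. It also leaves open the cases in which the vorticity may vanish inside the fluid, such as stars with light rings and the nonrotating polarized ball of Ref. [3]. At such points Eq. (12) no longer fixes the direction of the spin, and a different method is needed.

## References

[1] F. W. Hehl, P. von der Heyde, G. D. Kerlick and J. M. Nester, Rev. Mod. Phys. **48**, 393 (1976).

[2] Yu. N. Obukhov and V. A. Korotky, Class. Quantum Grav. **4**, 1633 (1987).

[3] W. Arkuszewski, W. Kopczyński and V. N. Ponomariev, Ann. Inst. H. Poincaré A **21**, 89 (1974).

[4] W. Arkuszewski, W. Kopczyński and V. N. Ponomariev, Commun. Math. Phys. **45**, 183 (1975).

[5] V. De Falco and E. Battista, arXiv:2309.00319, and references therein.

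[6] P. Luz and S. Carloni, *Static compact objects in Einstein-Cartan theory*, arXiv:1907.11489.

[7] C. Jockel and L. Menger, *Effect of torsion on neutron star structure in Einstein-Cartan gravity*, arXiv:2406.05851.

[8] S. Lahiri and C. Lämmerzahl, *Stationary equilibrium torus supported by Weyssenhoff ideal spin fluid in Schwarzschild spacetime* (2023).

[9] E. Battista, S. Capozziello and F. Giovinetti, *Rotating Weyssenhoff fluids in linearized Einstein-Cartan theory*, arXiv:2609.30545.

[10] U. Heilig, Commun. Math. Phys. **166**, 457 (1995).

[11] T. Makino, arXiv:1705.07392 and arXiv:2008.13179.

[12] J. B. Hartle, Astrophys. J. **150**, 1005 (1967).

[13] M. Mars, B. Reina and R. Vera, arXiv:2007.12552.

[14] P. Ramond and A. Le Tiec, arXiv:2202.09345.

[15] A. D. Gallegos, U. Gürsoy and A. Yarom, *Hydrodynamics, spin currents and torsion*, arXiv:2203.05044.

[16] R. Beig and W. Simon, Gen. Relativ. Gravit. **12**, 1003 (1980); R. Beig and B. Schmidt, arXiv:gr-qc/0005047.

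[17] J. B. Hartle and D. H. Sharp, Astrophys. J. **147**, 317 (1967); J. M. Bardeen, Astrophys. J. **162**, 71 (1970).

[18] R. Beig, Phys. Lett. A **69**, 153 (1978).

[19] K. V. Kuchař and C. G. Torre, Phys. Rev. D **44**, 3116 (1991).

[20] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Theorems 6.2 and 8.32.

[21] T. Regge and J. A. Wheeler, Phys. Rev. **108**, 1063 (1957).

[22] W. Strauss and Y. Wu, *Steady states of rotating stars and galaxies*, arXiv:1703.04067.
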